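\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MGL}{MGL}
\DeclareMathOperator{\MSp}{MSp}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Aa}{A^{*,*}}
\newcommand{\Un}{\mathbf 1}
\newcommand{\Uni}{\mathcal U}
\newcommand{\Quo}{\mathcal Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ho}{\mathfrak o}
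\newcommand{\ato}{\rightsquigarrow}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem{thm}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}
\title{Motivic Pontryagin classes without inverting $\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Pontryagin classes for every hyperbolically oriented commutative motivic ring spectrum $A$, with no periodicity assumption. They satisfy the Whitney sum formula modulo $2$-primary torsion, and exactly when $-1$ is a square on the base. Over a field the latter condition is optimal. We then determine when the analog of the projective bundle theorem survives: the powers of the first Pontryagin class split off the Grassmann bundles of $2$-planes if and only if $A/\eta$ is orientable. For such $A$ we decompose higher Grassmann bundles, compute the cohomology of $\BGL_n$, and classify the hyperbolic orientations. Haution's theorems are the case $A/\eta=0$.
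\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $A$ be a commutative ring spectrum in the motivic stable homotopy category $\SH(S)$ of a scheme $S$. A \emph{hyperbolic orientation} of $A$, as defined by Haution \cite{H}, is a natural and multiplicative choice of Thom classes for the vector bundles of the form $E\oplus E$. When $E\to X$ has rank $n$, restricting this class to the zero-section gives the top Pontryagin class $\pi(E)\in A^{4n,2n}(X)$.

Assuming that the Hopf element $\eta$ is invertible in $A$, Haution proves that the cohomology of the Grassmann bundle $\Gr(2,E)$ is freely generated by powers of a Pontryagin class. From this he derives the higher Pontryagin classes and their Whitney sum formula, the cohomology of $\BGL_n$, and a classification of hyperbolic orientations. This extends work of Ananyevskiy \cite{Ana} and Levine \cite{Lev} on $\eta$-periodic $\SL$-oriented theories. The introduction of \cite{H} raises the problem of what happens when $\eta$ is not inverted, and this is the subject of the present paper.

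We first show that the classes themselves exist in all cases (see \rref{def:P} and \rref{th:Whitney}).

\begin{thm}\label{i:classes}
Let $A\in\SH(S)$ be a hyperbolically oriented commutative ring spectrum. Every vector bundle $E\to X$ of rank $n$ has natural classes $P_k(E)\in A^{4k,2k}(X)$, such that $P_0(E)=1$, $P_n(E)=\pi(E)$, $P_k(E)=0$ for $k>n$, and $P_k(E\oplus 1)=P_k(E)$. The difference
\[
P_k(E\oplus F)-\sum_{i+j=k}P_i(E)P_j(F)
\]
is killed by $1+\an{-1}$, by a power of $\eta$, and by a power of $2$. It vanishes if $-1$ is a square on $S$, and also if $A/\eta$ is orientable.
\end{thm}

Here $A/\eta$ is called \emph{orientable} if the canonical class in $(A/\eta)^{2,1}(\Pp^1)$ extends to every $\Pp^N$. We write $p_i=P_{2i}$. When $A$ is $\eta$-periodic these are the classes of \cite{H}, and the odd classes vanish. In general the odd classes are needed: in Chow theory, $P_k$ is the $k$-th elementary symmetric function of the squares of the Chern roots.

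The condition on $-1$ cannot be removed by choosing the classes differently. Let $\MH$ be the hyperbolic cobordism spectrum of \cite{H} (see \rref{th:no_Whitney}).

\begin{thm}\label{i:sharp}
Over a field in which $-1$ is not a square, there are line bundles $M_1,M_2,M_3$ on a smooth variety whose sum is trivial, and such that $\pi(M_1)+\pi(M_2)+\pi(M_3)\neq0$ in $\MH$-cohomology.
\end{thm}

So over a field, classes as in Theorem~\ref{i:classes} with an exact Whitney formula exist for all $A$ if and only if $-1$ is a square.

We now turn to the projective bundle theorem. As observed in \cite{H}, its literal statement forces $\eta$-periodicity. One may still ask whether the free module is a direct summand, and what the complement is. We denote by $\Uni$ the universal subbundle on a Grassmann bundle (see \rref{th:equiv}).

\begin{thm}\label{i:PBT}
Let $A\in\SH(S)$ be a hyperbolically oriented commutative ring spectrum. The following conditions are equivalent.
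\begin{enumerate}[(i)]
\item The spectrum $A/\eta$ is orientable.
\item The tensor product of any two vector bundles of rank two has a Thom class in $A$-cohomology.
\item For every vector bundle $E\to X$ of rank $2d$ or $2d+1$, the morphism of $A$-modules in $\SH(X)$
\[
\big(1,p_1(\Uni^\vee),\dots,p_1(\Uni^\vee)^{d-1}\big)\colon A\wedge\Sigma^\infty_+\Gr(2,E)\to\bigoplus_{i=0}^{d-1}\Sigma^{8i,4i}A
\]
admits a section.
\item The morphisms of (iii) admit sections, and their kernels are finite direct sums of modules $\Sigma^{2j,j}A/\eta$.
\end{enumerate}
\end{thm}

These conditions hold for $\eta$-periodic spectra, where $A/\eta=0$ and (iv) is the projective bundle theorem of \cite{H}. They also hold for all $\SL$-oriented spectra, such as Hermitian K-theory and Milnor--Witt motivic cohomology. They fail for $\MH$ and $\MSp$ over any field of characteristic not two \rref{prop:MSp}. Under these conditions the rest of the theory extends as well. We prove a splitting principle, decompose $\Gr(a,E)$ whenever $a(\rank E-a)$ is even \rref{th:Gr}, and deduce the following (see \rref{th:BGL}).

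\begin{thm}\label{i:BGL}
Let $A\in\SH(S)$ be a hyperbolically oriented commutative ring spectrum such that $A/\eta$ is orientable. For $n\in\{2r,2r+1\}$ we have
\[
\Aa(\BGL_n)=\Aa(S)[[p_1,\dots,p_r]]_h\oplus N_n,
\]
where $N_n$ is a product of shifted copies of $(A/\eta)^{*,*}(S)$, and $\eta N_n=0$.
\end{thm}

The index $h$ denotes homogeneous power series. The correspondence between orientations and Pontryagin classes takes the following form (see \rref{prop:structure}, \rref{th:extension} and \rref{th:MH}).

\begin{thm}\label{i:classification}
Let $A\in\SH(S)$ be a commutative ring spectrum such that $A/\eta$ is orientable. The following structures are in natural bijection:
\begin{enumerate}[(i)]
\item hyperbolic orientations of $A$,
\item hyperbolic orientations defined only in ranks at most two,
\item normalised natural classes $\pi(E)$ for bundles of ranks one and two, such that $\pi(L\oplus M)=\pi(L)\pi(M)$ for line bundles $L,M$,
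\item morphisms of ring spectra $\MH\to A$.
\end{enumerate}
\end{thm}

The hypothesis is again optimal, at least over a field containing $\sqrt{-1}$. If it fails for a hyperbolically oriented $A$, then some commutative $A$-algebra has two distinct hyperbolic orientations with the same Pontryagin classes \rref{prop:not_determined}.

Let us comment on the methods and their origins. Since Grothendieck's construction is unavailable in general, we define $P_k(E)$ as the Becker--Gottlieb transfer of $\pi(\Uni)$ along $\Gr(k,E)\to X$. The use of transfers to produce characteristic classes comes from topology \cite{Bec,Fes}, as does their evaluation by means of vector fields \cite{BM}. Kleen \cite{Kle} used the motivic transfers of Grassmann bundles to split $\BGL_n$. Theorem~\ref{i:sharp} may be compared with the non-additivity of the Segal--Becker splitting for Real bundles, discussed by Schwede \cite{Sch}.

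The model for our decompositions is the splitting of $\mathrm{KO}\wedge\mathbb{CP}^\infty$ in \cite[\S15]{GM}. Yang \cite{Yan} decomposed the Milnor--Witt motives of Grassmann bundles over a field into Tate motives and cones of $\eta$. The comparison of a theory modulo $\eta$ with cobordism goes back to Conner and Floyd; see Zolotarev \cite{Zol} for $\mathrm{MSL}$. Our inductions on Grassmannians adapt those of \cite{H}, with sums of cones of $\eta$ in the place of the objects that vanish there.

We assume throughout that $A$ is commutative, which some statements of \cite{H} do not. On the other hand $S$ need not be regular or separated in Theorem~\ref{i:classification}.

\section{Notation and basic facts}

\begin{para}
The scheme $S$ is noetherian of finite dimension, and all other schemes lie in the category $\Sm_S$ of smooth separated $S$-schemes of finite type. A \emph{ring spectrum} is a commutative monoid in the homotopy category $\SH(S)$, and $A$ always denotes one. We write $M\{k\}=\Sigma^{2k,k}M$.

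Vector bundles have constant rank, and $1$ is the trivial line bundle. A virtual bundle $V$ on $X$ has a Thom spectrum $S^V\in\SH(X)$. For a smooth morphism $f\colon Y\to X$ we write $Y_+=f_\sharp\Un$ and $\Th_Y(V)=f_\sharp S^V$. The group $\Aa(X;V)$ is $\Aa(\Th_X(V))$, up to a shift. The zero-section of a vector bundle $V$ gives a morphism $z_V\colon\Un\to S^V$. An exact sequence of bundles splits after pullback along an affine bundle, and we treat such sequences as direct sums \cite[(1.7), (1.8)]{H}.
\end{para}

\begin{para}\label{p:Amor}
For $M,N\in\SH(X)$, an \emph{$A$-morphism} $M\ato N$ over $X$ is a morphism $M\to A\wedge N$. Equivalently, it is a morphism of $A$-modules $A\wedge M\to A\wedge N$. These are the morphisms of an additive symmetric monoidal category, and their invertibility can be checked Zariski-locally on $X$. Distinguished triangles give long exact sequences of groups of $A$-morphisms, in either variable. A \emph{Thom class} of a bundle $V$ of rank $n$ is an $A$-isomorphism $S^V\ato\Un\{n\}$.

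A triangle $M'\to M\to M''\to\Sigma^{1,0}M'$ is \emph{$A$-split} if its last arrow vanishes as an $A$-morphism. If some $\varphi\colon M\ato N$ restricts to an isomorphism on $M'$, then the triangle is $A$-split, and $\varphi$ together with $M\to M''$ gives an $A$-isomorphism $M\ato N\oplus M''$.
\end{para}

\begin{para}
A \emph{hyperbolic orientation} \cite[(2.2.2)]{H} assigns to each vector bundle $E$ a Thom class $\ho_E$ of $E\oplus E$, compatibly with pullbacks and isomorphisms, in such a way that $\ho_1=\Sigma^{4,2}1$ and $\ho_{E\oplus F}=\ho_E\ho_F$. The last formula uses the evident permutation of summands. Invertibility of $\ho_E$ follows from the other axioms, being a local property. We put $\pi(E)=\ho_E\circ z_{E\oplus E}$, so that $\pi(E\oplus F)=\pi(E)\pi(F)$ and $\pi(1)=0$.

If the classes are given, and the axioms imposed, only for bundles of rank at most $n$, we speak of a hyperbolic orientation \emph{in ranks $\leq n$}.
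\end{para}

\begin{para}\label{p:push}
A closed immersion $Z\to Y$ in $\Sm_S$ with normal bundle $N$ has a \emph{collapse map} $\Th_Y(W)\to\Th_Z(N\oplus W)$, with fibre $\Th_{Y\smallsetminus Z}(W)$. If $Z$ is the zero-locus of a transverse section of $V$, then $z_V\colon\Th_Y(W)\to\Th_Y(V\oplus W)$ is the collapse map followed by the inclusion \cite[(2.4.10)]{H}. In particular, when $V=E\oplus E$ and $y\in\Aa(Y;W)$, the class $\ho_E\cdot y|_Z$ pulls back to $\pi(E)y$ under the collapse map.
\end{para}

\begin{para}
We write $G_{a,b}=\Gr(a,1^{\oplus a+b})$, which is empty if $a<0$ or $b<0$. The space $\BGL_a$ is the colimit of the $G_{a,b}$. The ring spectra $\MGL$ and $A\wedge\MGL$ are $\GL$-oriented, and we freely use the theory of Chern classes for them, including the splitting principle and the cohomology of Grassmannians \cite[\S6]{NSO}.
\end{para}

\begin{lemma}\label{l:natural}
Fix a motivic spectrum. Natural cohomology classes of bundles $E$ of rank $a$, possibly twisted by $E\oplus E$, correspond bijectively to compatible families of classes for $E=\Uni$ on the $G_{a,b}$, $b\in\Nn$. An identity between natural classes of several bundles may be checked on products of Grassmannians. The same holds with $\Uni^\vee$ instead of $\Uni$.
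\end{lemma}
\begin{proof}
Given $E\to X$, let $Y_s\to X$ be the scheme of subbundle inclusions $E\subset1^{\oplus s}$. Over $Y_s$ the bundle $E$ is pulled back from $G_{a,s-a}$. The homotopy colimit of the $(Y_s)_+$ in $\SH(X)$ is $\Un$, because the question is local and the infinite Stiefel variety is contractible \cite[\S4.2]{MV}. By compactness $(Y_s)_+\to\Un$ has a section for $s$ large. With the Milnor sequence, this shows that the twisted cohomology of $X$ is the limit of that of the $Y_s$. The statements follow, since $Y_s$ is functorial in $(X,E)$, and has a tautological section for large $s$ when $E=\Uni$.
\end{proof}

\section{Pontryagin classes}
\numberwithin{theorem}{subsection}

\subsection{Hopf classes}

\begin{para}\label{p:Hopf}
Let $V\to X$ be a vector bundle and $u$ a unit on $X$. Multiplication by $u$ acts on $S^V$ as an automorphism $\an{u}_V$ of $\Un\in\SH(X)$. It is multiplicative in $u$, and $\an u_{V\oplus W}=\an u_V\an u_W$. We put $\an u=\an u_1$.

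Let $[u]\colon\Un\to S^{1,1}$ be the morphism given by $u$, and $t$ the coordinate of $\Gm$. The splitting $(\Gm)_+=\Un\oplus S^{1,1}$ shows that there is a unique $\eta_V\colon S^{1,1}\to\Un$ in $\SH(X)$ such that
\[
\an t_V=1+\eta_V[t]\quad\text{over $X\times\Gm$.}
\]
We call $\eta_V$ the \emph{Hopf class} of $V$. Since scalars fix the zero-section,
\begin{equation}\label{eq:z_eta}
z_V\an u_V=z_V\quad\text{and}\quad z_V\eta_V=0.
\end{equation}
Up to a unit, $\eta_1$ is the usual Hopf element \cite[\S6]{Mor}, and we normalise $\eta=\eta_1$. The element $\an u$ acts on the fibre $S^{1,1}$ of $(\Gm)_+\to\Un$ through translation by $u$, so $\an u[v]=[uv]-[u]$. In particular
\begin{equation}\label{eq:h}
(1+\an{-1})[-1]=0.
\end{equation}
\end{para}

\begin{lemma}\label{l:clutch}
In $\SH(X)$ we have $\Th_{X\times\Pp^1}(V\otimes\Oc(1))\simeq S^V\wedge\cone(\eta_V)$, compatibly with the inclusions of $S^V$.
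\end{lemma}
\begin{proof}
Trivialise $\Oc(1)$ on the two standard charts. The Thom spectrum is then the homotopy pushout of the projection and the action $(\Gm)_+\wedge S^V\to S^V$. On $(\Un\oplus S^{1,1})\wedge S^V$, these maps are $(\id,0)$ and $(\id,\eta_V\wedge\id)$.
\end{proof}

\subsection{Transfers}

\begin{para}
We use the pushforwards of \cite[\S3.3, \S4]{DJK}. A projective morphism $f\colon Y\to X$ in $\Sm_S$, with virtual tangent bundle $T_f$, induces maps $f_*\colon\Aa(Y;f^*V-T_f)\to\Aa(X;V)$. They are compatible with composition and transverse base change, and satisfy the projection formula. The morphism $z_V$ defines an Euler class $e(V)\in\Aa(X;-V)$. If the zero scheme $i\colon Z\to X$ of a section $v$ of $V$ is smooth, with normal bundle $N$, the excess intersection formula reads $e(V)=i_*e(\xi)$. Here $\xi$, and the identification of twists, are given by the exact sequence
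\[
0\to N\xrightarrow{dv}V|_Z\to\xi\to0.
\]
For $f$ smooth and projective, the \emph{transfer} is
\[
\tr_Y\colon A^{p,q}(Y)\to A^{p,q}(X),\qquad y\mapsto f_*(e(T_f)y).
\]
It commutes with base change, and $\tr_{Y\times_XY'}(y\times y')=\tr_Y(y)\tr_{Y'}(y')$.
\end{para}

\begin{lemma}\label{l:localisation}
Let $E,F\to X$ be vector bundles and $Y=\Gr(k,E\oplus F)$. For $i+j=k$, consider $Z_{i,j}=\Gr(i,E)\times_X\Gr(j,F)\subset Y$, with its universal subbundles $\Uni_E,\Uni_F$ and quotients $\Quo_E,\Quo_F$. Then for $y\in\Aa(Y)$,
\[
\tr_Y(y)=\sum_{i+j=k}\tr_{Z_{i,j}}\big(\an{-1}_{\Hom(\Uni_F,\Quo_E)}\cdot y|_{Z_{i,j}}\big).
\]
\end{lemma}
\begin{proof}
The projector of $E\oplus F$ onto $F$ induces a section $v$ of $T_{Y/X}=\Hom(\Uni,\Quo)$. It vanishes precisely when $\Uni$ is stable under the projector, so its zero scheme $Z$ is the disjoint union of the $Z_{i,j}$. We have $T_{Y/X}|_Z=T_{Z/X}\oplus N$, where
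\[
N=\Hom(\Uni_E,\Quo_F)\oplus\Hom(\Uni_F,\Quo_E).
\]
The derivative $dv$ is the commutator with the projector. It is thus $1$ on the first summand of $N$ and $-1$ on the second, and the excess bundle is $T_{Z/X}$. The excess formula identifies $T_{Y/X}|_Z$ with $T_{Z/X}\oplus N$ through $dv$, while the composition formula for $Z\to Y\to X$ uses the canonical identification. The two differ by the automorphism $-1$ of $\Hom(\Uni_F,\Quo_E)$. The lemma now follows from the projection formula.
\end{proof}

\begin{definition}\label{def:P}
Let $A$ be hyperbolically oriented. The \emph{Pontryagin classes} of a vector bundle $E\to X$ are
\[
P_k(E)=\tr_{\Gr(k,E)}(\pi(\Uni))\in A^{4k,2k}(X),\qquad p_i(E)=P_{2i}(E).
\]
They are natural. If $E$ has rank $n$, then $P_0(E)=1$, $P_n(E)=\pi(E)$, and $P_k(E)=0$ for $k>n$.
\end{definition}

\begin{proposition}\label{prop:twisted}
We have
\begin{equation}\label{eq:twisted}
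P_k(E\oplus F)=\sum_{i+j=k}\tr_{Z_{i,j}}\big(\an{-1}_{\Hom(\Uni_F,\Quo_E)}\,\pi(\Uni_E)\pi(\Uni_F)\big).
\end{equation}
Moreover $P_k(E\oplus1)=P_k(E)$. If $-1$ is a square on $S$, then $P_k(E\oplus F)=\sum_{i+j=k}P_i(E)P_j(F)$.
\end{proposition}
\begin{proof}
The formula is a special case of \rref{l:localisation}. When $F=1$ the term $j=1$ vanishes, since $\pi(1)=0$, and the term $j=0$ is $P_k(E)$. If $-1=u^2$, then $\an{-1}_V=\an u_{V\oplus V}$ for every bundle $V$. This element equals $1$ in $A$-cohomology, because the Thom class $\ho_V$ is invariant under the automorphism $u$ of $V$.
\end{proof}

\section{Orientations modulo \texorpdfstring{$\eta$}{eta}}

In this section $A$ has a hyperbolic orientation in ranks $\leq1$.

\subsection{Hopf classes of line bundles}

\begin{para}\label{p:C}
Consider the triangle
\[
S^{1,1}\xrightarrow{\eta}\Un\xrightarrow{\iota}C\xrightarrow{\gamma}\Un\{1\},
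\]
so that $A/\eta=A\wedge C$. Dualising it gives an isomorphism $C^\vee\simeq C\{-1\}$, under which $\gamma$ corresponds to $\iota$ up to a unit. As pointed spaces $\Pp^{N+1}\simeq\Th_{\Pp^N}(\Oc(1))$, hence $\Pp^2\simeq C\{1\}$ by \rref{l:clutch}. Up to units, $\iota$ is then the inclusion of a line, and $\gamma$ the collapse onto a point. By definition, $A/\eta$ is orientable if for every $N\geq1$ there is an $A$-morphism $c\colon\Pp^N\ato C\{1\}$ from the pointed space $\Pp^N$, whose restriction to $\Pp^1=\Un\{1\}$ is $\iota$.
\end{para}

\begin{proposition}\label{prop:Hopf}
The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $A/\eta$ is orientable,
\item for every line bundle $L\to X$, the class $\eta_L$ is divisible by $\eta$ in $\Aa(X)$,
\item for every line bundle $L\to X$, we have $\eta_L=\eta$ in $\Aa(X)$.
\end{enumerate}
If they hold, then $\id_C\wedge\eta$ vanishes as an $A$-morphism.
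\end{proposition}
\begin{proof}
By \rref{l:natural} it suffices to consider $L=\Oc(1)$ on the spaces $\Pp^N$. The inclusion $\Pp^N_+\to\Pp^{N+1}=\Th_{\Pp^N}(L)$ is $z_L$. So \eqref{eq:z_eta} gives:
\begin{equation}\label{eq:killed}
\text{$\eta_L$ kills the restriction to $\Pp^N$ of any reduced class on $\Pp^{N+1}$,}
\end{equation}
whatever the coefficient spectrum.

(a)$\Rightarrow$(b). Consider the triangle $\Pp^1_+\to\Pp^{N+2}_+\to\Th_{\Pp^N}(L\oplus L)$, and let $\partial$ be its boundary in cohomology. By \rref{p:push}, the class $\ho_L\eta_L$ on the third term pulls back to $\pi(L)\eta_L=0$. It thus equals $\partial(ax)$, where $a\in A^{0,0}(S)$ and $x$ is the canonical reduced class on $\Pp^1$. Then
\[
\iota\circ(\ho_L\eta_L)=\partial(a\cdot c|_{\Pp^1})=0.
\]
As $\ho_L$ is invertible we get $\iota\circ\eta_L=0$, which is (b).

(b)$\Rightarrow$(c). Write $\eta_L=\eta w$ with $w\in A^{0,0}(\Pp^{N+1})$. The value $w_0$ of $w$ at the base point satisfies $\eta w_0=\eta$. Replacing $w$ with $w-w_0+1$, we may assume that $w-1$ is reduced. It then vanishes on each standard chart, so $w$ is invertible. On $\Pp^N$ we have $\eta w(w-1)=0$ by \eqref{eq:killed}, hence $\eta w=\eta$.

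(c)$\Rightarrow$(a). We work over $X=\Pp^N$. Completing the identity $\eta_L=\eta$ to a morphism of triangles, we obtain an $A$-morphism $\cone(\eta_L)\ato C$ compatible with $\iota$ and $\gamma$. It is invertible by the five lemma. The quotient $\Pp(1^{\oplus2}\oplus L)/\Pp(L)$ is equivalent to $\Th_{X\times\Pp^1}(L\otimes\Oc(1))$. By \rref{l:clutch}, the fibre of $\Pp(1^{\oplus2}\oplus L)_+\to\Un$ is therefore $A$-isomorphic to $S^L\wedge C$. Collapsing onto the section $\Pp(L)$, whose normal bundle is $L^\vee\oplus L^\vee$, and applying $\ho_{L^\vee}$, we get
\[
S^L\wedge C\ato\Pp(1^{\oplus2}\oplus L)_+\to S^{L^\vee\oplus L^\vee}\ato\Un\{2\}.
\]
At the base point of $X$ this is a unit multiple of $\gamma$, by \rref{p:C}. Its transpose $S^L\ato C\{1\}$ is a class on $\Th_X(L)=\Pp^{N+1}$ which restricts to a unit multiple of $\iota$ on $\Pp^1$. This proves (a).

Finally assume these conditions, and choose $c$ on $\Pp^3$. The difference between $c|_{\Pp^2}$ and the identity of $\Pp^2=C\{1\}$ vanishes on $\Pp^1$, hence factors through $\gamma$. Now $\gamma$ extends to $\Pp^3$, being a unit multiple of $\pi(L)$ by \rref{p:push}. So we may arrange that $c|_{\Pp^2}$ is the identity. This class is killed by $\eta_L=\eta$, by \eqref{eq:killed}.
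\end{proof}

\subsection{Comparison with algebraic cobordism}

We now assume that $A/\eta$ is orientable.

\begin{lemma}\label{l:C_Thom}
Over $G_{n,b}$ there is an $A$-isomorphism $C\wedge S^{\Uni}\ato C\{n\}$.
\end{lemma}
\begin{proof}
By \rref{prop:Hopf} there is $\mu\colon C\wedge C\ato C$ such that $\mu\circ(\id\wedge\iota)=\id$. Let $L=\Oc(1)$ on $\Pp^N$, and view a class $c$ on $\Pp^{N+1}$ as an $A$-morphism $S^L\ato C\{1\}$ over $\Pp^N$. On each standard chart it is a unit multiple of $\iota$, by homotopy invariance. Thus
\[
\tau=\mu\circ(\id\wedge c)\colon C\wedge S^L\ato C\{1\}
\]
is invertible. Put $\xi=\tau\circ(\id\wedge z_L)\colon C\ato C\{1\}$. The iterate $\xi^k$ is $\id\wedge z_{L^{\oplus k}}$ followed by an isomorphism.

Let $E\to X$ be a subbundle of rank $e$ of a trivial bundle. Pulling back $\xi$ to $\Pp(E)$, we obtain over $X$
\[
(1,\xi,\dots,\xi^{e-1})\colon C\wedge\Pp(E)_+\ato\bigoplus_{k<e}C\{k\}.
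\]
We claim that this is invertible. We may assume that $E$ is trivial. By \rref{p:push}, the component $\xi^{e-1}$ is the collapse onto a point followed by an isomorphism. The fibre of that collapse is $C\wedge\Pp^{e-2}_+$, so the claim follows from \rref{p:Amor} by induction on $e$.

Now $S^{\Uni}$ is the cone of $\Pp(\Uni)_+\to\Pp(\Uni\oplus1)_+$. We conclude by applying the claim to $\Uni$ and $\Uni\oplus1$, with the same $\xi$.
\end{proof}

\begin{definition}
An object of $\SH(S)$ is \emph{negligible} if it is $A$-isomorphic to a finite direct sum of objects $C\{j\}$. A triangle of compact objects is \emph{pure} if it is $\MGL$-split.
\end{definition}

\begin{proposition}\label{prop:key}
Let $f\colon M\ato N$ be an $A$-morphism over $S$, with $M$ compact. Assume that $f$ vanishes as an $(A\wedge\MGL)$-morphism. Then:
\begin{enumerate}[(i)]
\item $\id_C\wedge f=0$, and $f$ is divisible by $\eta$,
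\item the composite of $f$ with any $A$-morphism from, or to, a shift of a negligible object vanishes.
\end{enumerate}
\end{proposition}
\begin{proof}
The spectrum $\MGL$ is a sequential homotopy colimit of spectra $R=\Th_{G_{n,b}}(\Uni)\{-n\}$, its unit coming from the inclusion of a fibre $u\colon\Un\to R$. By compactness $u\wedge f=0$ for some such $R$. By \rref{l:C_Thom}, the map $\id_C\wedge u$ has a retraction as an $A$-morphism. Hence $\id_C\wedge f=0$. In particular $\iota\wedge f=0$, which means that $f$ is divisible by $\eta$. By duality, a composite of $f$ with an $A$-morphism from or to a shift of $C$ corresponds to a composite involving $\id_{C^\vee}\wedge f$. This vanishes, since $C^\vee\simeq C\{-1\}$.
\end{proof}

\begin{corollary}\label{cor:pure}
Let $M'\to M\to M''$ be a pure triangle. Every $A$-morphism from $M'$ to a negligible object extends to $M$. If $M'$ or $M''$ is negligible, the triangle is $A$-split.
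\end{corollary}
\begin{proof}
Apply \rref{prop:key} to the boundary morphism.
\end{proof}

\section{Cohomology of Grassmann bundles}

\subsection{A filtration of the Grassmannian}

In this subsection $A$ has a hyperbolic orientation in ranks $\leq1$, and $A/\eta$ is orientable.

\begin{para}\label{p:basic}
For $a,b\geq1$ and a vector bundle $V$ on $G_{a,b}$, we have triangles \cite[(3.2.4), (3.2.5)]{H}
\begin{gather}
\Th_{G_{a-1,b}}(V)\to\Th_{G_{a,b}}(V)\to\Th_{G_{a,b-1}}(\Uni^\vee\oplus V),\label{eq:I}\\
\Th_{G_{a,b-1}}(V)\to\Th_{G_{a,b}}(V)\to\Th_{G_{a-1,b}}(\Quo\oplus V).\label{eq:II}
\end{gather}
The bundle $\Uni$ restricts to $\Uni\oplus1$ on $G_{a-1,b}$, and to $\Uni$ on $G_{a,b-1}$. There are similar triangles for the products with $\Pp^1$.

All of them are pure. Indeed the first term is $\MGL$-isomorphic to a finite sum of objects $\Un\{j\}$, and its $\MGL$-cohomology is generated by products of the Thom class with Chern classes of $\Uni$ (and of $\Oc(1)$), all of which extend to the second term. The same argument applies to any composite of these inclusions.
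\end{para}

\begin{lemma}\label{l:negligible}
Let $V,W$ be vector bundles on $G_{a,b}$ defined over $\Zz$, with $V$ of odd rank. Then $\Th_{G_{a,b}\times\Pp^1}((V\otimes\Oc(1))\oplus W)$ is negligible.
\end{lemma}
\begin{proof}
By \eqref{eq:I}, \rref{cor:pure} and induction, we may assume that $G_{a,b}=S$, so that $V,W$ are trivial. Using $\ho_{\Oc(1)}$, we reduce to the case of $\Th_{\Pp^1}(\Oc(1))=C\{1\}$.
\end{proof}

\begin{para}\label{p:strata}
Put $\Gamma^k_{a,b}=\Th_{G_{a,b}}((\Uni^\vee)^{\oplus k})$. Let $a,b\geq1$, write the ambient bundle as $V'\oplus1^{\oplus2}$, and stratify $G_{a,b}$ by the rank of the projection $\varphi\colon\Uni\to1^{\oplus2}$.
\begin{itemize}
\item[---] The stratum of rank zero is $G_{a,b-2}$, the zero-locus of a transverse section of $\Uni^\vee\oplus\Uni^\vee$.
\item[---] The stratum of rank one is a vector bundle over $G_{a-1,b-1}\times\Pp^1$, through the kernel and image of $\varphi$. Its normal bundle is $\Hom(\ker\varphi,\operatorname{coker}\varphi)$, that is, the pullback of $\Uni^\vee\otimes\Oc(1)$. On its zero-section, $\Uni$ restricts to $\Uni\oplus\Oc(-1)$.
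\item[---] The stratum of rank two is a vector bundle over $G_{a-2,b}$, through the kernel of $\varphi$.
\end{itemize}
By homotopy purity we obtain triangles
\begin{gather}
\Gamma^k_{a-2,b}\{2k\}\to\Gamma^k_{a,b}\to Q^k_{a,b},\label{eq:A}\\
M^k_{a,b}\to Q^k_{a,b}\to\Gamma^{k+2}_{a,b-2},\label{eq:B}
\end{gather}
where the first one defines $Q^k_{a,b}$, and
\[
M^k_{a,b}=\Th_{G_{a-1,b-1}\times\Pp^1}\big(((\Uni^\vee\oplus1^{\oplus k})\otimes\Oc(1))\oplus(\Uni^\vee)^{\oplus k}\big).
\]
They are compatible with enlarging $V'$. The triangle \eqref{eq:A} is pure by \rref{p:basic}. So is \eqref{eq:B}, because the collapse $\Gamma^k_{a,b}\to\Gamma^{k+2}_{a,b-2}$ is the composite of two collapses as in \eqref{eq:I}, hence has a section as an $\MGL$-morphism.

If $a+k$ is even, then $M^k_{a,b}$ is negligible by \rref{l:negligible}, and so \eqref{eq:B} is $A$-split.
\end{para}

\begin{theorem}\label{th:Gr}
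Let $A$ be hyperbolically oriented, with $A/\eta$ orientable. Let $a,b\in\Nn$ with $ab$ even, and put $r=\lfloor a/2\rfloor$, $m=\lfloor b/2\rfloor$. Let $I$ be the set of those $\alpha\in\Nn^r$ such that $\sum\alpha_i\leq m$, and write $\|\alpha\|=\sum i\alpha_i$. For every vector bundle $E\to X$ of rank $a+b$, there is an $A$-isomorphism over $X$
\[
\Gr(a,E)_+\ato\bigoplus_{\alpha\in I}\Un\{4\|\alpha\|\}\oplus\bigoplus_jC\{j\}^{\oplus n_j}
\]
whose component of index $\alpha$ is $p^\alpha=\prod_ip_i(\Uni^\vee)^{\alpha_i}$. In terms of Gaussian binomial coefficients,
\[
(1+q)\sum_jn_jq^j=\binom{a+b}{a}_q-\binom{r+m}{r}_{q^4}.
\]
When $a\in\{1,2\}$, a hyperbolic orientation in ranks $\leq a$ suffices, with $p_1(\Uni^\vee)=\pi(\Uni^\vee)$ if $a=2$.
\end{theorem}
\begin{proof}
First note that $\Gamma^1_{a,b}$ is negligible when $a$ and $b$ are both odd. This follows by induction on $a+b$ from \eqref{eq:A}, \eqref{eq:B} and \rref{cor:pure}, since $\ho_{\Uni^\vee}$ identifies $\Gamma^3_{a,b-2}$ with $\Gamma^1_{a,b-2}\{2a\}$. The induction starts with empty Grassmannians.

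We next treat the case when $X=S$ and $E$ is trivial, by induction on $a+b$. We may assume that $a,b\geq1$.

\emph{Case $a$ even.} Consider the isomorphism already obtained for $G_{a-2,b}$. Its components $p^\alpha$ extend to $G_{a,b}$, because $p_i(V\oplus1)=p_i(V)$. Its other components extend by \rref{cor:pure}. By \rref{p:Amor} and the splitting of \eqref{eq:B}, we obtain an $A$-isomorphism
\[
(G_{a,b})_+\ato(G_{a-2,b})_+\oplus M^0_{a,b}\oplus\Gamma^2_{a,b-2}.
\]
The first summand provides the monomials $p^\alpha$ with $\alpha_r=0$, and the second is negligible. The third is identified with $(G_{a,b-2})_+\{2a\}$ by $\ho_{\Uni^\vee}$. By \rref{p:push} its component $p^\beta$ becomes $\pi(\Uni^\vee)p^\beta=p_r(\Uni^\vee)p^\beta$ on $G_{a,b}$. This provides exactly the monomials with $\alpha\in I$ and $\alpha_r>0$.

\emph{Case $a$ odd and $b$ even.} In the same way, the isomorphism for $G_{a-1,b}$ extends to $G_{a,b}$. The third term of \eqref{eq:I} is $\Gamma^1_{a,b-1}$, which is negligible.

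In this construction, a summand $\Un\{j\}$ accounts for one Schubert cell of dimension $j$, and a summand $C\{j\}$ for two cells of dimensions $j$ and $j+1$. This gives the formula for the $n_j$.

Finally, by \rref{cor:pure} each component $(G_{a,b})_+\ato C\{j\}$ extends compatibly to all $G_{a,b'}$ with $b'\geq b$. By \rref{l:natural} it is the value at $\Uni$ of a natural class of bundles of rank $a$. Evaluating these classes on the universal subbundle of $\Gr(a,E)$ defines the required $A$-morphism for any $E\to X$. It is invertible, because it is so wherever $E$ is trivial.
\end{proof}

\begin{para}\label{p:eta_part}
Thus for any bundle $V\to X$, the group $\Aa(\Gr(a,E);V)$ is the direct sum of $\bigoplus_{\alpha\in I}\Aa(X;V)p^\alpha$ and of shifted copies of $(A/\eta)^{*,*}(X;V)$. The latter are killed by $\eta$, by \rref{prop:Hopf}. In particular
\begin{equation}\label{eq:eta_part}
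\eta\Aa(\Gr(a,E))=\bigoplus_{\alpha\in I}\eta\Aa(X)\cdot p^\alpha.
\end{equation}
\end{para}

\begin{corollary}[Splitting principle]\label{cor:splitting}
Assume that $A$ has a hyperbolic orientation in ranks $\leq2$, and that $A/\eta$ is orientable. For every vector bundle $E\to X$ there is a smooth morphism $Y\to X$ such that $Y_+\to\Un$ has a section as an $A$-morphism over $X$, and such that $E$ splits over $Y$ as a sum of bundles of rank two and at most one line bundle.
\end{corollary}
\begin{proof}
If $\rank E\geq2$, the projection $\Gr(2,E)_+\to\Un$ is the component $\alpha=0$ in \rref{th:Gr}, hence has a section. Split off $\Uni$ after passing to an affine bundle, and iterate.
\end{proof}

\subsection{The converse, and the Whitney sum formula}

\begin{theorem}\label{th:equiv}
The four conditions of Theorem~\ref{i:PBT} are equivalent. They imply that $\eta_V=\eta$ in $A$-cohomology when $V$ has odd rank, and $\eta_V=0$ when $V$ has even rank.
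\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(iv) is the case $a=2$ of \rref{th:Gr}, and (iv)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(ii). Let $D,F\to X$ have rank two, and $Y=\Gr(2,D\oplus F)$. There is $\sigma\colon\Un\{4\}\ato Y_+$ such that $\pi(\Uni^\vee)\circ\sigma=\id$. The subbundle $D$ defines a section of $Y\to X$ with normal bundle $D^\vee\otimes F$. Let $s\colon Y_+\to S^{D^\vee\otimes F}$ be the collapse map. Over an open subscheme of $X$ where $F$ is trivial, we have $\pi(\Uni^\vee)=\ho_{D^\vee}\circ s$ by \rref{p:push}. So $s\circ\sigma$ is locally invertible. Its inverse is a Thom class of $D^\vee\otimes F$.

(ii)$\Rightarrow$(i). Let $V\to X$ have rank two, and choose a Thom class of $V\otimes(1\oplus\Oc(1))$ over $X\times\Pp^1$. By homotopy invariance, its restrictions to the two charts come from Thom classes $\theta_0,\theta_\infty$ of $V\oplus V$ over $X$. Over $X\times\Gm$ we have $\theta_0=\an t_V\theta_\infty$. Setting $t=1$ gives $\theta_0=\theta_\infty$, hence $\an t_V=1$ in $A$-cohomology. Taking $V=L\oplus1$ and $V=1\oplus1$, we find that $\an t_L=\an t$ for every line bundle $L$. So $\eta_L=\eta$, and (i) follows from \rref{prop:Hopf}.

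The last statement has just been proved in ranks one and two. It follows in general from \rref{cor:splitting} and the multiplicativity of $\an t_V$.
\end{proof}

\begin{example}
Let $A$ have a normalised $\SL$-orientation, and thus a hyperbolic one \cite[(2.2.6)]{H}. If $D,F$ have rank two and $L=(\det D\otimes\det F)^\vee$, then $(D\otimes F)\oplus L\oplus L$ has trivial determinant. Since $L\oplus L$ has a Thom class, so has $D\otimes F$. Therefore $A/\eta$ is orientable.
\end{example}

The next statement, together with \rref{prop:twisted}, proves Theorem~\ref{i:classes}.

\begin{theorem}\label{th:Whitney}
Let $A$ be hyperbolically oriented, and put $\delta=P_k(E\oplus F)-\sum_{i+j=k}P_i(E)P_j(F)$.
\begin{enumerate}[(i)]
\item If $A/\eta$ is orientable, then $\delta=0$, and $\eta P_k(E)=0$ for $k$ odd.
\item If $A$ is $\eta$-periodic, the classes $p_i$ coincide with those of \cite[(4.3.1)]{H}.
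\item In general, $\delta$ is killed by $1+\an{-1}$, by a power of $\eta$, and by a power of $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \rref{th:equiv}, the factor $\an{-1}_{\Hom(\Uni_F,\Quo_E)}$ in \eqref{eq:twisted} equals $1$ if $\Hom(\Uni_F,\Quo_E)$ has even rank. Otherwise $\Uni_F$ has odd rank, and the factor equals $\an{-1}_{\Uni_F}$, which fixes $\pi(\Uni_F)$ by \eqref{eq:z_eta}. So $\delta=0$. For $k$ odd we have $\eta\pi(\Uni)=\eta_{\Uni}\pi(\Uni)=0$ on $\Gr(k,E)$.

(ii) By (i) the odd classes vanish. So on a sum of line bundles and of bundles $D_j$ of rank two, $p_i$ is the $i$-th elementary symmetric function of the $\pi(D_j)$. The same holds for Haution's classes \cite[(4.3.8)]{H}, and we conclude by \rref{cor:splitting}.

(iii) We have $\an{-1}_V-1=\eta_V[-1]$, so \eqref{eq:twisted} and \eqref{eq:h} give $(1+\an{-1})\delta=0$. By (i) the element $\delta$ vanishes in $A[\eta^{-1}]$-cohomology, hence is killed by a power of $\eta$ by compactness. Finally $2=(1+\an{-1})-\eta[-1]$.
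\end{proof}

\subsection{The spaces \texorpdfstring{$\BGL_n$}{BGLn}}

Limits and products below are taken in the category of bigraded $\Aa(S)$-modules. For $k>0$ the classes $P_k(E)$ vanish locally, hence are nilpotent. So homogeneous power series in these classes make sense on every Grassmannian.

\begin{theorem}\label{th:BGL}
Let $A$ be hyperbolically oriented, with $A/\eta$ orientable, and let $n\in\{2r,2r+1\}$. Then $\Aa(\BGL_n)=\lim_b\Aa(G_{n,b})$. The morphism of algebras
\[
\Aa(S)[[p_1,\dots,p_r]]_h\to\Aa(\BGL_n),\qquad p_i\mapsto p_i(\Uni^\vee),
\]
is a split injection of $\Aa(S)$-modules. Its cokernel is a product of shifts of $(A/\eta)^{*,*}(S)$, and is killed by $\eta$.
\end{theorem}
\begin{proof}
Call a tower of modules \emph{split} if its transition maps are split surjections. Consider a tower of split short exact sequences whose left-hand tower is split. Applying $\Hom(F,-)$ for an arbitrary module $F$, and then the Mittag-Leffler criterion, we see that the limit sequence is split exact. Likewise, the middle tower is split if the two outer ones are.

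The tower $\Aa(G_{a,b})$, indexed by those $b$ with $ab$ even, is split. Indeed all components of the isomorphism of \rref{th:Gr} extend to larger Grassmannians. The Milnor sequence gives the first statement.

Let $a\geq1$ and $k\in\{0,1\}$ with $a+k$ even, and let $b$ run over the odd integers. The tower $\Aa(\Gamma^k_{a,b})$ is split: for $k=1$, this follows from \rref{cor:pure} because $\Gamma^1_{a,b}$ is negligible. Denote its limit by $H_a$, and put $H_0=\Aa(S)$, $H_{-1}=0$. By \eqref{eq:II}, \rref{l:negligible} and \rref{cor:pure}, the morphisms $M^k_{a,b}\to M^k_{a,b+2}$ are $A$-split with negligible cones. So the tower $\Aa(M^k_{a,b})$ is split, and its limit $N'$ is a product of shifts of $(A/\eta)^{*,*}(S)$.

The triangles \eqref{eq:A} and \eqref{eq:B} are $A$-split, as seen in the proof of \rref{th:Gr}. Passing to the limit and using \rref{p:push}, we find that multiplication by $\pi=\pi(\Uni^\vee)$ is injective on $H_a$, and that
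\[
H_a=K\oplus\pi H_a,\qquad K\simeq H_{a-2}\oplus N'.
\]
Here $H_{a-2}$, suitably shifted, may be embedded by any section of the restriction map. Since $\pi$ is nilpotent on each $G_{a,b}$, every homogeneous series $\sum_i\pi^ix_i$ with $x_i\in K$ converges in $H_a$. Iterating the decomposition shows that every homogeneous element is such a sum. If the sum is zero, then $x_0\in K\cap\pi H_a=0$, and cancelling $\pi$ we find inductively that all $x_i$ vanish. Thus $H_a=K[[\pi]]_h$.

For $a=2r$ we have $\pi=p_r$. The theorem for $n=2r$ follows by induction on $r$, choosing the section so that it is the natural map on the summand $\Aa(S)[[p_1,\dots,p_{r-1}]]_h$. For $a$ odd, induction shows that $H_a$ is a product of shifts of $(A/\eta)^{*,*}(S)$. The case $n=2r+1$ then follows by taking the limit, over even $b$, of the split exact sequences
\[
0\to\Aa(\Gamma^1_{n,b-1})\to\Aa(G_{n,b})\to\Aa(G_{n-1,b})\to0.
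\]
The cokernel is killed by $\eta$, by \rref{prop:Hopf}.
\end{proof}

\section{Classification of hyperbolic orientations}

In this section $A$ is a ring spectrum such that $A/\eta$ is orientable. No hyperbolic orientation is given in advance. We write $B=A\wedge\MGL$.

\subsection{Pontryagin structures}

\begin{definition}
A \emph{Pontryagin structure} on $A$ assigns to each bundle $E\to X$ of rank $n\in\{1,2\}$ a class $\pi(E)\in A^{4n,2n}(X)$, compatibly with pullbacks and isomorphisms, so that:
\begin{enumerate}[(i)]
\item $\pi(L\oplus M)=\pi(L)\pi(M)$ for line bundles $L,M$,
\item on $G_{n,2}$, the class $\pi(\Uni^\vee)$ is the pullback of $(\Sigma^{4,2}1)^n$ under the collapse $(G_{n,2})_+\to\Gamma^2_{n,0}=\Th_S(1^{\oplus n}\oplus1^{\oplus n})$, with the same permutation of summands as in the formula $\ho_{1\oplus1}=\ho_1\ho_1$.
\end{enumerate}
\end{definition}

A hyperbolic orientation in ranks $\leq2$ induces a Pontryagin structure, by \rref{p:push}. When $A$ is $\eta$-periodic, natural classes of line bundles are constant, and the definition reduces to \cite[(4.1.2)]{H}.

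\begin{lemma}\label{l:unique}
Assume that $A$ has a hyperbolic orientation in ranks $\leq1$. Let $w(L_1,\dots,L_m)\in A^{0,0}(X)$ be a natural class of $m$-tuples of line bundles, equal to $1$ on trivial bundles. If $(w-1)\pi(L_1)\cdots\pi(L_m)$ always vanishes, then $w=1$.
\end{lemma}
\begin{proof}
In $\lim_bB^{*,*}((\Pp^b)^m)=B^{*,*}(S)[[x_1,\dots,x_m]]_h$, the class $\pi(L_i)$ is a unit multiple of $x_i^2$. So $w=1$ in $B$-cohomology. By \rref{prop:key}, the class $w-1$ on $(\Pp^b)^m$ is divisible by $\eta$. For $b$ even it therefore comes from $S$, by \eqref{eq:eta_part}, and so vanishes. We conclude by \rref{l:natural}.
\end{proof}

\begin{proposition}\label{prop:structure}
Every Pontryagin structure on $A$ is induced by a unique hyperbolic orientation in ranks $\leq2$.
\end{proposition}
\begin{proof}
By \rref{p:push}, natural classes $\ho_E$ in rank $n$ induce $\pi$ if and only if, for all $b$, the class $\ho_{\Uni^\vee}$ on $\Gamma^2_{n,b}$ lifts the class $\pi(\Uni^\vee)$ on $G_{n,b+2}$ along the collapse map.

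\emph{Rank one.} The class $\pi(\Oc(1))$ vanishes on $\Pp^1$ by normalisation. The triangle $\Pp^1_+\to\Pp^{b+2}_+\to\Gamma^2_{1,b}$ thus provides lifts, and any two differ by the boundary of a class on $\Pp^1$. These boundaries are compatible as $b$ varies. So the lift $\Sigma^{4,2}1$ for $b=0$ extends step by step to a compatible family. By \rref{l:natural} we obtain a hyperbolic orientation in ranks $\leq1$. It is unique, by \rref{l:unique} applied to the ratio of two choices.

\emph{Rank two.} The results of \rref{prop:key} and \rref{p:strata} are now available. The class $\pi(\Uni^\vee)$ on $G_{2,b+2}$ vanishes at the point $G_{0,b+2}$, since $\pi(1\oplus1)=\pi(1)^2=0$. It is thus a class on the direct summand $Q^0_{2,b+2}$. In $B$-cohomology, $\pi(\Uni^\vee)$ is a multiple of $c_2(\Uni^\vee)^2$, by multiplicativity and the splitting principle for $B$. Hence it vanishes in $B$-cohomology on the complement $W$ of $G_{2,b}$, and so on the direct summand $M^0_{2,b+2}$ of $W_+$. This summand is negligible, so by \rref{prop:key} the class already vanishes there in $A$-cohomology. Since \eqref{eq:B} is $A$-split, $\pi(\Uni^\vee)$ has a unique lift to $\Gamma^2_{2,b}$.

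By uniqueness these lifts are compatible, and define natural classes $\ho_E$ in rank two. The case $b=0$ gives $\ho_{1\oplus1}=\ho_1\ho_1$. Finally $\ho_{L\oplus M}=\ho_L\ho_M$, by \rref{l:unique} applied to the ratio of the two sides.
\end{proof}

\subsection{Extension to higher ranks}

\begin{theorem}\label{th:extension}
Every hyperbolic orientation of $A$ in ranks $\leq2$ extends uniquely to a hyperbolic orientation.
\end{theorem}
\begin{proof}
Uniqueness follows from \rref{cor:splitting}. Let $n\geq3$, and assume the orientation constructed in ranks $<n$. For $E\to X$ of rank $n$, the product $\theta=\ho_{\Uni}\ho_{\Quo}$ is a Thom class of $E\oplus E$ over $Y=\Gr(2,E)$. We claim that
\begin{equation}\label{eq:claim}
\text{if $D\subset E$ is a subbundle of rank two, then $\theta$ is the pullback of $\ho_D\ho_{E/D}$.}
\end{equation}
Write $n=2d+e$ with $e\in\{0,1\}$. By \rref{cor:splitting} and \rref{l:natural}, it suffices to treat the case when $X$ is $X_b=(G_{2,b})^d\times(\Pp^b)^e$ with $b$ even, $E$ is the sum of the universal subbundles $D_1,\dots,D_d$ (and of $\Oc(-1)$ if $e=1$), and $D=D_1$. Let $w\in A^{0,0}(Y)$ be the ratio of the two Thom classes.

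In $B$-cohomology, $\ho_L$ is the Thom class of $L\oplus L$ multiplied by $g(c_1(L))$, for some power series $g$. For any bundle $V$ with Chern roots $x_i$, consider the product of the Thom class of $V\oplus V$ with $\prod_ig(x_i)$. These classes are multiplicative, and agree with $\ho_V$ in ranks $<n$ by the splitting principle for $B$. Therefore $w=1$ in $B$-cohomology. By \rref{prop:key} and \eqref{eq:eta_part},
\[
w-1=\sum_{k=0}^{d-1}a_k\,\pi(\Uni^\vee)^k\quad\text{with }a_k\in\eta\Aa(X_b).
\]
The $a_k$ are unique, hence compatible as $b$ varies. On the section of $Y\to X_b$ given by $D_i$, we have $w=1$ by multiplicativity in ranks $<n$. Putting $t_i=\pi(D_i^\vee)$, we get $\sum_ka_kt_i^k=0$ for $i=1,\dots,d$. So each $a_k$ is killed by the Vandermonde determinant $\prod_{i<j}(t_i-t_j)$.

The bundle $(D_i^\vee)^{\oplus b+2}$ has a nowhere vanishing section, so $t_i^{b/2+1}=0$. Repeated use of \eqref{eq:eta_part} then gives
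\[
\lim_b\eta\Aa(X_b)=(\eta\Aa(S))[[t_1,\dots,t_d]]_h.
\]
Multiplication by $t_i-t_j$ is injective on power series with coefficients in any abelian group. Hence all $a_k$ vanish, which proves \eqref{eq:claim}.

Now let $E$ be arbitrary. Applying \eqref{eq:claim} over the base $Y$ with $D=\Uni$, we see that the two pullbacks of $\theta$ to $Y\times_XY$ agree. By \rref{th:Gr} the projection has a section $\sigma\colon\Un\ato Y_+$. Composing the two pullbacks with $\sigma$ in one factor shows that $\theta$ is the pullback of
\[
\ho_E=\theta\circ(\sigma\wedge\id)\colon S^{E\oplus E}\ato\Un\{2n\}.
\]
This property characterises $\ho_E$, which is therefore natural. Restricting along sections of $Y\to X$, we obtain $\ho_E=\ho_D\ho_{E/D}$ for each subbundle $D$ of rank two.

Finally let $E=E_1\oplus E_2$ with both summands nonzero. As $n\geq3$ we may assume that $\rank E_1\geq2$, and by \rref{cor:splitting} that $E_1=D\oplus E_1'$ with $D$ of rank two. Then $\ho_E=\ho_D\ho_{E_1'\oplus E_2}=\ho_D\ho_{E_1'}\ho_{E_2}=\ho_{E_1}\ho_{E_2}$.
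\end{proof}

\subsection{The universal property of \texorpdfstring{$\MH$}{MH}}

\begin{para}\label{p:MH}
The ring spectrum $\MH$ and its hyperbolic orientation $\ho^{\MH}$ are constructed in \cite[\S6.3]{H} over regular separated bases. Over any $S$ we obtain $\MH$ by base change from $\Zz$, and its orientation by \rref{l:natural}. The spectrum $\MH$ is the homotopy colimit of a sequence
\[
R_l=\Th_{G_{a_l,b_l}}(\Uni\oplus\Uni)\{-2a_l\},
\]
where $a_l$ is even and $a_l,b_l$ tend to infinity. The transition maps add trivial summands to $\Uni$ and to the ambient bundle, and the morphism $R_l\to\MH$ is $\ho^{\MH}_{\Uni}$.
\end{para}

\begin{theorem}\label{th:MH}
The assignment $\varphi\mapsto\varphi_*\ho^{\MH}$ is a bijection between morphisms of ring spectra $\MH\to A$ and hyperbolic orientations of $A$.
\end{theorem}
\begin{proof}
We may assume that $A$ has a hyperbolic orientation $\ho$. It identifies $R_l\to R_{l+1}$, as an $A$-morphism, with the inclusion $G_{a_l,b_l}\to G_{a_{l+1},b_{l+1}}$. All components of the isomorphism of \rref{th:Gr} extend along this inclusion, by \rref{prop:twisted} and \rref{cor:pure}. So $R_l\to R_{l+1}$ has a retraction as an $A$-morphism, and the Milnor sequences give
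\[
A^{0,0}(\MH)=\lim_lA^{0,0}(R_l),\qquad A^{0,0}(\MH\wedge\MH)=\lim_lA^{0,0}(R_l\wedge R_l).
\]
We conclude as in \cite[(6.3.11)]{H}. There is a unique $\varphi\colon\MH\to A$ restricting to $\ho_{\Uni}$ on each $R_l$. For both orientations, the class of $E\oplus1$ is the suspension of that of $E$. So $\varphi_*\ho^{\MH}_E=\ho_E$ for all $E$, by \rref{l:natural}, and in particular $\varphi$ is unital. Let $\Uni,\Uni'$ be the two universal bundles on $G_{a_l,b_l}\times G_{a_l,b_l}$. The two morphisms $\MH\wedge\MH\to A$ obtained from $\varphi$ and the products restrict on $R_l\wedge R_l$ to $\ho_{\Uni\oplus\Uni'}$ and $\ho_{\Uni}\ho_{\Uni'}$. They are thus equal.
\end{proof}

\section{Necessity of the hypotheses}

In this section $S$ is the spectrum of a field $k$.

\subsection{Orientability modulo \texorpdfstring{$\eta$}{eta}}

\begin{para}\label{p:Steenrod}
Assume that $k$ is perfect of characteristic not two. Let $H^{*,*}$ be motivic cohomology modulo two, and $\Ch^*$ the Chow ring modulo two. Recall that $H^{1,1}(k)=k^\times/2$, and that $H^{p,q}(k)=0$ if $p>q$, if $q<0$, or if $q=0\neq p$. The Steenrod operations of \cite{Voe} act on the Thom class of a vector bundle $V$ by $\Sq^{2i}\theta_V=c_i(V)\theta_V$. For $V=\Uni\oplus\Uni$, this gives
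\[
\Sq^6\theta_V=0,\qquad\Sq^4\theta_V=c_1(\Uni)^2\theta_V=\Sq^2(c_1(\Uni)\theta_V).
\]
Let $\Un\{n\}\to Z$ be a morphism with $Z$ compact, and assume that the unit $\Un\{n\}\to\MH\{n\}$ extends to $Z$. The extension factors through some $R_l\{n\}$. For $l$ large, pulling back the Thom class gives $u\in H^{2n,n}(Z)$ such that
\begin{equation}\label{eq:relations}
u|_{\Un\{n\}}=1,\qquad\Sq^6u=0,\qquad\Sq^4u\in\Sq^2H^{2n+2,n+1}(Z).
\end{equation}
\end{para}

\begin{proposition}\label{prop:MSp}
If $k$ has characteristic not two, then neither $\MH/\eta$ nor $\MSp/\eta$ is orientable.
\end{proposition}
\begin{proof}
We may assume that $k$ is perfect. On $\Pp^2\times\Pp^2$, with hyperplane classes $x,y$, consider $V=(1\oplus\Oc(1,0))\otimes(1\oplus\Oc(0,1))$. If $V$ had a Thom class in $\MH$-cohomology, then \rref{p:Steenrod} would apply to the inclusion of a fibre in its Thom space, necessarily with $u=\theta_V$. But $\Sq^6\theta_V=xy(x+y)\theta_V\neq0$. The same argument applies to $\MSp$, because the odd Chern classes of the tautological bundles on quaternionic Grassmannians vanish. We conclude by \rref{th:equiv}.
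\end{proof}

\begin{proposition}\label{prop:not_determined}
Assume that $-1$ is a square in $k$, and let $A$ be hyperbolically oriented. Then $A/\eta$ is orientable if and only if, for every commutative $A$-algebra, hyperbolic orientations are determined by their Pontryagin classes.
\end{proposition}
\begin{proof}
Orientability modulo $\eta$ passes to $A$-algebras, so one implication follows from \rref{prop:structure} and \rref{th:extension}.

For the converse, recall the relation $[t][t]=[t][-1]$ in the stable cohomotopy of $\Gm$, which holds in Milnor--Witt K-theory \cite[\S6]{Mor}. It shows that $(\an t_V-1)(\an t_W-1)$ is a multiple of $\an{-1}_W-1$. The latter vanishes in $A$-cohomology, as in the proof of \rref{prop:twisted}. Hence $\eta_{V\oplus W}=\eta_V+\eta_W$ in $A$-cohomology.

Let $A'=A\oplus\Sigma^{-1,-1}A/\eta$ be the trivial square-zero extension. The classes
\[
\ho'_E=(1+\iota\circ\eta_E)\,\ho_E
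\]
are natural and multiplicative, and normalised because $\iota\circ\eta=0$. By \eqref{eq:z_eta}, the orientations $\ho$ and $\ho'$ of $A'$ have the same classes $\pi$, hence the same classes $P_k$. If they coincide, then $\iota\circ\eta_L=0$ for every line bundle $L$, and $A/\eta$ is orientable by \rref{prop:Hopf}.
\end{proof}

\subsection{Square roots of \texorpdfstring{$-1$}{-1}}

\begin{para}
The Hopf class of $\Oc(1)$ on $\Pp^1$ is a morphism $S^{1,1}\wedge\Pp^1_+\to\Un$ in $\SH(k)$. We denote its components by $(\eta,\nu)\colon S^{1,1}\oplus S^{3,2}\to\Un$, and put
\[
\kappa=\nu\circ([-1]\wedge\id)\colon S^{2,1}\to\Un.
\]
Thus $\an{-1}_{\Oc(1)}-\an{-1}$ is the composite of $\kappa$ with the collapse $\Pp^1_+\to S^{2,1}$.
\end{para}

\begin{lemma}\label{l:nu}
Let $k$ be perfect of characteristic not two, and let $u_0\in H^{0,0}(\cone(\kappa))$ be the class restricting to $1$ on $\Un$. Then $\Sq^4u_0$ is the image of the class of $-1$ in $k^\times/2=H^{4,2}(S^{3,1})$.
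\end{lemma}
\begin{proof}
Let $L=\Oc(1)$ on $X=\Pp^1$, and $V=(L\otimes\Oc(1))\oplus L^\vee$ on $X\times\Pp^1$. The Euler sequence gives $S^{L\oplus L^\vee}\simeq\Un\{2\}$. So \rref{l:clutch} identifies $\Th_{X\times\Pp^1}(V)\{-2\}$ with $\cone(\eta_L)$ over $X$. The projection $X_+\to\Un$ then induces a morphism in $\SH(k)$
\[
\Th_{X\times\Pp^1}(V)\{-2\}\to K=\cone(\eta,\nu).
\]
The generator $u_K$ of $H^{0,0}(K)$ pulls back to the Thom class. Since $c_2(V)\neq0$ modulo two, we have $\Sq^4u_K\neq0$. As $H^{4,2}(S^{2,1})=0$, the restriction of $\Sq^4u_K$ to $\cone(\nu)$ is nonzero. It is therefore the class of the top cell $S^{4,2}$. The natural morphism $\cone(\kappa)\to\cone(\nu)$ is a suspension of $[-1]$ on the top cells, and the lemma follows.
\end{proof}

\begin{theorem}\label{th:no_Whitney}
Assume that $-1$ is not a square in $k$. Let $Y$ be the variety of decompositions $1^{\oplus3}=L_1\oplus L_2\oplus L_3$ into lines, and $M_i=L_i^\vee$. Then
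\[
\pi(M_1)+\pi(M_2)+\pi(M_3)\neq0\quad\text{in }\MH^{4,2}(Y).
\]
In particular, no additive invariant of vector bundles on $Y$ agrees with $\pi$ on line bundles.
\end{theorem}
\begin{proof}
The characteristic is not two, so we may replace $k$ with its perfect closure. Applying \eqref{eq:twisted} twice, we obtain
\[
0=P_1(1^{\oplus3})=\pi(M_1)+\an{-1}_{\Hom(M_2,M_1)}\pi(M_2)+\an{-1}_{\Hom(M_3,M_1\oplus M_2)}\pi(M_3).
\]
On $\Pp^2$ the class $\pi(\Oc(1))$ is the collapse onto a point, so $\an{-1}_V$ acts on it as $\an{-1}^{\rank V}$, for any bundle $V$. Taking $V=\Oc(1)$ and using \eqref{eq:z_eta}, we see that this action is trivial. The third term above is pulled back along $L_3\colon Y\to\Pp^2$, hence equals $\pi(M_3)$. Likewise $\an{-1}\pi(M_2)=\pi(M_2)$.

Mapping a decomposition to the flag $L_2\subset L_1\oplus L_2$ gives a motivic equivalence from $Y$ to the flag variety $F$. On $F$, the class $\pi(M_2)$ is the collapse onto a fibre $\Pp^1$ of $L_2\colon F\to\Pp^2$. The bundle $\Hom(M_2,M_1)$ restricts to $\Oc(1)$ on this fibre. So, up to a unit, the sum $\sum_i\pi(M_i)$ is the image in $\MH$-cohomology of the composite
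\[
g\colon F_+\to\Un\{3\}\xrightarrow{\kappa\{2\}}\Un\{2\},
\]
where the first arrow is the collapse onto a rational point.

Assume that this image vanishes. Then \rref{p:Steenrod} applies to $\Un\{2\}\to Z=\cone(g)$, and gives $u\in H^{4,2}(Z)$ and $u'\in H^{6,3}(Z)$ with $\Sq^4u=\Sq^2u'$. Let $\partial\colon H^{p-1,q}(F)\to H^{p,q}(Z)$ be the boundary map. The cell decomposition of $F$ gives
\[
H^{2j+1,j+1}(F)=\Ch^j(F)\otimes k^\times/2,
\]
and the Steenrod operations act on this group through the first factor.

Since $H^{2,1}(k)=0$, the class $u'$ is the boundary of an element of $\Ch^2(F)\otimes k^\times/2$. The group $\Ch^2(F)$ is spanned by squares of divisor classes, hence is killed by $\Sq^2$. Thus $\Sq^4u=\Sq^2u'=0$. Next, $u$ differs from the pullback of $u_0$ along $Z\to\cone(\kappa)\{2\}$ by the boundary of an element of $\Ch^1(F)\otimes k^\times/2$, and such an element is killed by $\Sq^4$. By \rref{l:nu}, we deduce that
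\[
0=\Sq^4u=\partial\big([\mathrm{pt}]\otimes(-1)\big).
\]
But $\partial$ is injective on $H^{7,4}(F)=\Ch^3(F)\otimes k^\times/2$, because $H^{3,2}(k)=0$. So $-1$ is a square in $k$, a contradiction.

The last statement follows, since $M_1\oplus M_2\oplus M_3$ is trivial and $\pi(1)=0$.
\end{proof}

\end{document}
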